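\documentclass[reqno]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}

\newcommand\eps{\varepsilon}
\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}
\newcommand\E{\mathbb{E}}
\renewcommand\Pr{\mathbb{P}}
\newcommand\pto{\overset{\mathrm{p}}{\to}}
\newcommand\Op{O_{\mathrm{p}}}
\newcommand\tc{t_{\mathrm{c}}}
\newcommand\cF{\mathcal{F}}
\newcommand\cS{\mathcal{S}}
\newcommand\vf{\mathbf{f}}
\newcommand\vm{\mathbf{m}}
\newcommand\vs{\mathbf{s}}
\newcommand\bb[1]{\bigl(#1\bigr)}

\begin{document}
\title{Counting components in the Bohman--Frieze process:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kang and Riordan recently showed that, outside an exceptional event, the number of
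$k$-vertex components of the near-critical Bohman--Frieze process follows its
differential equation prediction for all $k=o(\sqrt n)$. Their proof relies on the
asymptotics of Riordan and Warnke for the limiting component size distribution.
We give a short proof that needs only the law of large numbers for fixed $k$ and the
inequalities of Azuma--Hoeffding and Gronwall. It gives a little more: there is no
exceptional event, the time need not be near the critical time, and all joint factorial
moments of total size $k$ are found at once, with relative error $O(k/\sqrt n)$.
We also rederive Kang and Riordan's results on the largest components near criticality.
\end{abstract}

\section{Introduction}
An \emph{Achlioptas process} builds a random graph on $[n]=\{1,\ldots,n\}$ one edge at a
time, using some rule to select each edge from two random candidates. The standard example,
and the only one treated here, is the Bohman--Frieze process~\cite{BF01}, which we take in
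the form used by Kang and Riordan~\cite{KR}. The graph $G_0$ has no edges. At step $i\ge1$,
two independent uniformly random pairs of distinct vertices are offered. The edge $e_i$ is
the first pair if both its vertices are isolated in $G_{i-1}$, and the second pair if not,
and $G_i=G_{i-1}+e_i$. An edge may be selected more than once.

\begin{definition}[Notation]
The $k$-vertex components of a graph $G$ contain $N_k(G)$ vertices in total, and
$L_1(G)\ge L_2(G)\ge\cdots$ are its component sizes. Limits are taken as $n\to\infty$.
We abbreviate `with probability tending to $1$' to \emph{whp}, use $\pto$ for convergence
in probability, and write $\Op(a_n)$ for $a_n$ times a tight sequence of random variables.
\end{definition}

Spencer and Wormald~\cite{SW07} proved a law of large numbers for components of bounded
size: for fixed $k\ge1$ and $t\ge0$ there is a constant $\rho_k(t)$ such that
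\begin{equation}\label{lln}
 N_k(G_{\lfloor tn\rfloor})/n\pto\rho_k(t).
\end{equation}
They also found a critical time $\tc>0$ such that whp $L_1(G_{\lfloor tn\rfloor})$ is
$O(\log n)$ for fixed $t<\tc$, and $\Theta(n)$ for fixed $t>\tc$. The limiting proportion of
vertices in the largest component is $\rho(t)=1-\sum_k\rho_k(t)$ (see~\cite{RW12}), and
\begin{equation}\label{linear}
 \rho(\tc+\eps)=\Theta(\eps)
\end{equation}
for small $\eps>0$ (see~\cite{JS12} and~\cite[Theorem 2.5]{RW17}). Near $\tc$, the behaviour
of $\rho_k$ for large $k$ was determined by Riordan and Warnke. We need their result only for
the applications in Section~\ref{sec_largest}.

\begin{theorem}[{\cite[Theorem 2.9]{RW17}}]\label{thRW}
For some $\eps_0>0$ there are non-negative analytic functions $\gamma$ and $\delta$ on
$[\tc-\eps_0,\tc+\eps_0]$, with $\gamma(\tc)>0$, $\delta(\tc)=\delta'(\tc)=0$ and
$\delta''(\tc)>0$, such that, uniformly over $k\ge1$ and $t$ in this interval,
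\[
 \rho_k(t)=(1+O(1/k))\,\gamma(t)k^{-3/2}e^{-\delta(t)k}.
\]
\end{theorem}

As in~\cite{KR}, $\eps_0$ is understood to be small, so that $\eps_0<\tc$, and
$\gamma(\tc+\eps)=\Theta(1)$ and $\delta(\tc+\eps)=\Theta(\eps^2)$ for $|\eps|\le\eps_0$.

The subject of this paper is what becomes of \eqref{lln} when $k$ grows with $n$. Let
$Y_{k_1,\ldots,k_r}(G)$ count the ordered $r$-tuples of distinct components of $G$ whose
sizes are $k_1,\ldots,k_r$. We shall prove the following estimate.

\begin{theorem}\label{thmom}
Fix $0<t_0<t_1$. If $n\ge n_0$, $t=m/n\in[t_0,t_1]$, and $k_1,\ldots,k_r$ are positive
integers with sum $k\le\sqrt n$, then
\[
 \E Y_{k_1,\ldots,k_r}(G_m)=\bb{1+O(k/\sqrt n)}\prod_{a=1}^r\frac{n\rho_{k_a}(t)}{k_a}.
\]
Here $n_0$ and the implicit constant depend only on $t_0$ and $t_1$.
\end{theorem}

The method of moments turns this into the next statement.

\begin{theorem}\label{thmain}
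Fix $0<t_0<t_1$, and let $m=m(n)$ satisfy $t=m/n\in[t_0,t_1]$. If $k=o(\sqrt n)$, then
\[
 \E N_k(G_m)\sim n\rho_k(t).
\]
Given $K_1\le K_2=o(\sqrt n)$, put
\[
 X=\sum_{K_1\le k<K_2}N_k(G_m)/k\quad\text{and}\quad
 \lambda=\sum_{K_1\le k<K_2}n\rho_k(t)/k.
\]
If $\lambda\to\infty$ then $X/\lambda\pto1$, and if $\lambda=O(1)$ then
$\Pr(X=0)=e^{-\lambda}+o(1)$.
\end{theorem}

Theorem~\ref{thmain} contains the main result of Kang and Riordan~\cite[Theorem 2]{KR}.
They assume that $|t-\tc|\le\eps_0$, and their expectation is that of a variable
$\widetilde N_k$ which equals $N_k(G_m)$ on an event $W$ of probability $1-o(1)$. We see that
$W$ may be taken to be the whole probability space.

For completeness we also deduce the two applications given in~\cite[Theorems 3 and 4]{KR}.
With $t=m/n=\tc+\eps$, let
\[
 K(y)=\frac{\log(|\eps|^3n)-\frac52\log\log(|\eps|^3n)+c(t)+y}{\delta(t)},
 \qquad
 c(t)=\log\frac{\gamma(t)\delta(t)^{5/2}}{(1-e^{-\delta(t)})|\eps|^{3}},
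\]
and observe that $c(t)$ is bounded.

\begin{theorem}[Subcritical phase]\label{thsub}
Suppose that $-\eps_0\le\eps<0$ and $\eps^2\sqrt n/\log n\to\infty$. If $y=y(n)$ is bounded
and $K(y)$ is an integer, then
\[
 \Pr\bb{L_1(G_m)<K(y)}=e^{-e^{-y}}+o(1).
\]
\end{theorem}

\begin{theorem}[Supercritical phase]\label{thsup}
Suppose that $0<\eps\le\eps_0$ and $\eps^6n\to\infty$. If $y=y(n)$ is bounded and $K(y)$ is an
integer, then
\[
 \Pr\bb{L_2(G_m)<K(y)}=e^{-e^{-y}}+o(1).
\]
Also, $L_1(G_m)=\rho(t)n+\Op(\eps^{-1/2}n^{3/4})$.
\end{theorem}

\begin{remark}
In~\cite{KR} these limit laws are written as $\Pr(L\le K(x))\to e^{-e^{-x}}$ for constant $x$,
where $L$ is $L_1(G_m)$ or $L_2(G_m)$. Since $\lfloor K(x)\rfloor+1=K(y)$ for some
$y\in(x,x+\delta(t)]$, that form follows from ours when $\eps\to0$. For fixed $\eps$ the
rounding cannot be ignored, because $\delta(t)L$ takes values in a fixed lattice. This is
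why we use integer thresholds.
\end{remark}

\subsection{Relationship to earlier work}
The study of the phase transition by counting small components goes back to Erd\H os and
R\'enyi~\cite{ER60} and Bollob\'as~\cite{BB84}. For the Bohman--Frieze process, Bhamidi,
Budhiraja and Wang~\cite{BBW} analysed the critical window using a model in which the density
of isolated vertices is deterministic. Riordan and Warnke~\cite{RW17} treated all bounded-size
rules, and estimated $N_k$ near criticality for $k$ up to a small power of $n$. To our
knowledge, the only earlier argument that reaches all $k=o(\sqrt n)$ is that of~\cite{KR}.

We keep three ideas from~\cite{KR}: to split the event that a set is a component according to
which edges join it up and when, to approximate the resulting sum by an integral not involving
$n$, and to identify that integral using \eqref{lln}. Our integrand $w_0$ is essentially
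theirs. What changes is the justification of the approximation, which is where most of the
work in~\cite{KR} lies.

The main change concerns the errors in the edge rates. These errors are additive, and one of the
rates vanishes at time $0$. In~\cite[Section 3.3]{KR} they are controlled by deleting an edge,
factorizing the integral over the two resulting trees, and using induction on $k$. The induction
closes by a convolution bound that rests on Theorem~\ref{thRW}, and hence on the differential
equation and branching process analysis of~\cite{RW17,JRW18}. We replace all of this by one
linear substitution (Lemma~\ref{lshift}).

The other stages become shorter or disappear. The exact identity \eqref{weight} replaces the
modified events of~\cite[Section 2]{KR}, and one coupling replaces the two comparisons between
sum and integral in~\cite[Section 3.1]{KR}. We record only those edges that merge components,
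so components with cycles~\cite[Section 3.2]{KR} need no separate treatment. Finally, the
product form of the higher moments is read off from \eqref{lln}.

The tools themselves are standard. Identity \eqref{weight} is the basis of sequential importance
sampling, which goes back to Rosenbluth and Rosenbluth~\cite{RR55}; see~\cite{BKS} for a use in
random graphs. Lemma~\ref{lconc} is proved by the Gronwall argument of Kurtz~\cite{Kurtz}, in the
discrete form given by Warnke~\cite{Warnke}. Section~\ref{sec_largest} follows the route
of~\cite{BB84} and~\cite[Sections 3.5 and 4]{KR}, and we claim no new idea there.

\subsection{The method}
Let $\cF_i$ be the $\sigma$-algebra generated by $e_1,\ldots,e_i$, let $I_i=N_1(G_i)$, and put
\[
 Q_i=1-\binom{I_i}2\Big/\binom n2=1-(I_i/n)^2+O(1/n).
\]
This is the conditional probability that step $i+1$ rejects the first pair. So for every pair $e$,
\begin{equation}\label{step}
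 \binom n2\,\Pr(e_{i+1}=e\mid\cF_i)=
 \begin{cases}
  Q_i+1&\text{if both ends of $e$ are isolated in $G_i$,}\\
  Q_i&\text{otherwise.}
 \end{cases}
\end{equation}
In particular, $e_{i+1}$ meets a given isolated vertex with probability
$((n-1)Q_i+I_i-1)/\binom n2$, and therefore
\begin{equation}\label{drift}
 \E[I_{i+1}-I_i\mid\cF_i]=g(I_i/n)+O(1/n),\quad\text{where } g(x)=-2x(1+x-x^2).
\end{equation}
Correspondingly, $\rho_1$ is the solution of $\rho_1'=g(\rho_1)$ with $\rho_1(0)=1$;
see~\cite{SW07}. It is positive and strictly decreasing. The deterministic counterpart of $Q_i$ is
\[
 q=1-\rho_1^2,\quad\text{with}\quad q'=4(\rho_1^2+\rho_1^3-\rho_1^4).
\]
The polynomial $x^2+x^3-x^4$ has derivative $x(2+3x-4x^2)\ge0$ on $[0,1]$, so $q'$ is
decreasing. Thus $q$ is \emph{concave}. It is also strictly increasing, with $q(0)=0$, and both
$q$ and $\rho_1$ are Lipschitz.

We shall force a prescribed history on a set of $k$ vertices, one step at a time. This changes
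the total drift of $I_i$ by only $O(k)$, so the rates in \eqref{step} stay within about
$\eta=n^{-1/2}$ of their deterministic values. By concavity, adding $\eta$ to $q$ gains no more
than moving every edge slightly later in time, and that changes the integral over all times by a
factor $e^{O(k\eta)}$.

\section{Conditioning one step at a time}\label{sec_cond}
Until the end of Section~\ref{ss_sum} we work under the hypotheses of Theorem~\ref{thmom}, with
$n$ large. All constants depend only on $t_0$ and $t_1$.

Fix disjoint sets $V_1,\ldots,V_r\subseteq[n]$ of sizes $k_1,\ldots,k_r$, let $V$ be their union,
and set $\ell=k-r$. Let $E$ be the event that each $V_a$ is the vertex set of a component of
$G_m$. Call step $i$ \emph{quiet} unless $e_i$ joins a vertex of $V$ to a vertex in a different
component of $G_{i-1}$. When $E$ holds, exactly $\ell$ of the first $m$ steps are not quiet, and
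their edges form a forest consisting of one spanning tree on each $V_a$.

A \emph{history} is a pair $h=(\vf,\vm)$, where $\vf=(f_1,\ldots,f_\ell)$ lists the edges of such
a forest in some order, and $\vm=(m_1,\ldots,m_\ell)$ is a strictly increasing sequence in $[m]$.
Given $h$, let $A_{m_j}$ be the event $e_{m_j}=f_j$, and for all other $i\le m$ let $A_i$ be the
event that step $i$ is quiet. On $A_1\cap\cdots\cap A_i$, the components of $G_i$ that meet $V$
have the same vertex sets as the components of the forest $(V,\{f_j:m_j\le i\})$. Hence $E$ is the
disjoint union, over all histories, of the events
\[
 E_h=A_1\cap\cdots\cap A_m.
\]

Consider $p_i=\Pr(A_i\mid\cF_{i-1})$ on the event $A_1\cap\cdots\cap A_{i-1}$. Put $\alpha_j=1$ if
$f_j$ is disjoint from $f_1,\ldots,f_{j-1}$, and $\alpha_j=0$ otherwise. At most $kn$ pairs meet
$V$, so \eqref{step} gives
\begin{equation}\label{pi}
 \binom n2p_i=\alpha_j+Q_{i-1}\ \text{ if } i=m_j,
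 \qquad p_i=1-O(k/n)\ \text{ for all other } i.
\end{equation}
In both cases $p_i>0$, since if $\alpha_j=0$ then $G_{m_j-1}$ has an edge, and so $Q_{m_j-1}>0$.

We may therefore define a new law $\Pr_h$ for $(e_1,\ldots,e_m)$ by drawing each $e_i$ in turn
from its usual distribution given the past, conditioned on $A_i$. This law is supported on $E_h$.
The $\Pr$-probability of any sequence in $E_h$ is its $\Pr_h$-probability times $\prod_ip_i$.
Summing over these sequences,
\begin{equation}\label{weight}
 \Pr(E_h)=\E_h\prod_{i=1}^mp_i.
\end{equation}

Let $D$ be the least positive integer such that $|I_i-n\rho_1(i/n)|\le D\sqrt n$ for all
$0\le i\le m$.

\begin{lemma}\label{lconc}
There is a constant $b>0$ such that $\Pr_h(D=d)=O(e^{-bd^2})$, uniformly over all histories $h$
and all $d\ge1$.
\end{lemma}
\begin{proof}
As $I_i-I_{i-1}\in[-2,0]$, conditioning on $A_i$ changes its conditional mean by at most
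$2(1-p_i)$. By \eqref{pi}, $\sum_i(1-p_i)\le\ell+O(mk/n)=O(k)$. So by \eqref{drift},
\[
 I_i=n+\sum_{0\le j<i}g(I_j/n)+M_i+O(k),
\]
where $(M_i)$ is a $\Pr_h$-martingale with $M_0=0$ and $|M_i-M_{i-1}|\le2$. Also,
\[
 n\rho_1(i/n)=n+\sum_{0\le j<i}g(\rho_1(j/n))+O(1).
\]
Write $\Delta_i=|I_i-n\rho_1(i/n)|$ and $M=\max_{i\le m}|M_i|$. Since $g$ is Lipschitz on $[0,1]$,
subtracting gives $\Delta_i\le M+O(k)+O(1/n)\sum_{j<i}\Delta_j$. The discrete Gronwall inequality
yields $\Delta_i=O(M+k)$ for $i\le m$, so $D=O(1+M/\sqrt n)$. The result follows from the maximal
Azuma--Hoeffding inequality $\Pr_h(M\ge x)\le2e^{-x^2/(8m)}$.
\end{proof}

\section{Component probabilities}

\subsection{A single history}
Fix $\vf$, and let $\cS$ be the simplex of all $\vs=(s_1,\ldots,s_\ell)$ with
$0<s_1<\cdots<s_\ell<t$. Its volume is $t^\ell/\ell!$; when $\ell=0$ it is a point of mass $1$.
We think of $s_j$ as the arrival time of $f_j$. For $v\in V$, let $\tau_v=\min\{s_j:v\in f_j\}$,
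with $\tau_v=t$ if no $f_j$ contains $v$. For $\eta\ge0$ define
\[
 B(\vs)=2k\int_0^tq+2\sum_{v\in V}\int_0^{\tau_v}\rho_1,
 \qquad
 w_\eta(\vs)=e^{k\eta-B(\vs)}\prod_{j=1}^\ell\bb{\alpha_j+q(s_j)+\eta}.
\]
Thus $w_0$ is the weight of a history when the rates take their deterministic values, and
$w_\eta$ allows for errors of size $\eta$.

\begin{lemma}\label{lone}
There is a constant $C$ with the following property. If $h=(\vf,\vm)$ is a history and
$\vs\in\cS$ satisfies $|s_j-m_j/n|\le k/n$ for all $j$, then
\[
 \biggl|\binom n2^{\ell}\Pr(E_h)-w_0(\vs)\biggr|
 \le C\sum_{d\ge1}e^{-bd^2}\bb{w_{Cd/\sqrt n}(\vs)-w_0(\vs)}.
\]
\end{lemma}
\begin{proof}
Take any outcome in $E_h$ and put $\eta=D/\sqrt n$, noting that $k/n\le\eta$. For $1\le i\le m$ we
have $I_{i-1}/n=\rho_1(i/n)+O(\eta)$ and $Q_{i-1}=q(i/n)+O(\eta)$. So by \eqref{pi},
\begin{equation}\label{merge}
 \binom n2p_{m_j}=\alpha_j+q(s_j)+O(\eta).
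\end{equation}

Let $u_i$ be the number of vertices of $V$ that are isolated in $G_{i-1}$. If $i$ is not one of
the $m_j$, then $A_i$ forbids $O(k^2)$ pairs inside $V$, and all $k(n-k)$ pairs leaving $V$.
Of the latter, $u_i(I_{i-1}-u_i)$ have both ends isolated. By \eqref{step},
\begin{equation}\label{quiet}
 \binom n2(1-p_i)=knQ_{i-1}+u_iI_{i-1}+O(k^2).
\end{equation}
Since $-\log p_i=1-p_i+O(k^2/n^2)$, this gives
\[
 -\log p_i=\frac2n\bb{kq(i/n)+u_i\rho_1(i/n)}+O(k\eta/n).
\]
Sum over these $i$. Inserting the $\ell$ missing terms on the right costs $O(k^2/n)$. A vertex $v$
contributes to $u_i$ for all $i$ up to $n\tau_v+O(k)$ and for no later $i$, so replacing sums by
integrals costs $O(k/n)$ for each vertex of $V$. As $k^2/n\le k\eta$, the total is
$B(\vs)+O(k\eta)$. Together with \eqref{merge}, this shows that
\[
 \binom n2^\ell\prod_{i=1}^mp_i=e^{\xi_0-B(\vs)}\prod_{j=1}^\ell\bb{\alpha_j+q(s_j)+\xi_j},
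\]
where $|\xi_0|\le Ck\eta$ and $|\xi_1|,\ldots,|\xi_\ell|\le C\eta$, if $C$ is large enough.

As a power series in $\xi_0,\ldots,\xi_\ell$, the right-hand side has non-negative coefficients
and constant term $w_0(\vs)$. It therefore differs from $w_0(\vs)$ by at most
$w_{C\eta}(\vs)-w_0(\vs)$. Now take $\Pr_h$-expectations, using \eqref{weight} and
Lemma~\ref{lconc}.
\end{proof}

\subsection{Absorbing the errors}
Since $q(0)=0$, the ratio $w_\eta/w_0$ may be unbounded. The ratio of the integrals, however, is
easy to control.

\begin{lemma}\label{lshift}
For all $\eta\ge0$ we have $\int_\cS w_\eta\le e^{O(k\eta)}\int_\cS w_0$.
\end{lemma}
\begin{proof}
Put $\theta=\eta/q(t)\le\eta/q(t_0)$, and move every time towards $t$ by setting
\[
 s_j'=\frac{s_j+\theta t}{1+\theta}.
\]
By concavity, $(1+\theta)q(s_j')\ge q(s_j)+\theta q(t)=q(s_j)+\eta$. Each $\tau_v$ increases by at
most $\theta t$, so $B(\vs')\le B(\vs)+2k\theta t$. Hence
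\[
 w_\eta(\vs)\le e^{k\eta+2k\theta t}(1+\theta)^\ell\,w_0(\vs').
\]
The map $\vs\mapsto\vs'$ is an injection of $\cS$ into itself with Jacobian $(1+\theta)^{-\ell}$.
Integrating, we obtain the result with the factor
$e^{k\eta+2k\theta t}(1+\theta)^{2\ell}=e^{O(k\eta)}$.
\end{proof}

\subsection{Summing over histories}\label{ss_sum}
\begin{proof}[Proof of Theorem~\ref{thmom}]
We first couple a uniformly random $\vm$ with a uniformly random $\vs\in\cS$. Let
$U_1,\ldots,U_\ell$ be independent and uniform on $(0,1)$. For $j=1,\ldots,\ell$ in turn, let $R_j$
be the $\lceil(m-j+1)U_j\rceil$th smallest element of $[m]\setminus\{R_1,\ldots,R_{j-1}\}$. Then
$(R_j)$ is a uniform sample from $[m]$ without replacement, and $|R_j-mU_j|\le j\le k$. Sort the
$R_j$ to obtain $\vm$, and the $tU_j$ to obtain $\vs$. Sorting two sequences does not increase the
maximum distance between corresponding terms, so $|s_j-m_j/n|\le k/n$ for all $j$.

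Fix $\vf$, and let $\overline w$ be the average of $w_0$ over $\cS$. Averaging Lemma~\ref{lone} over
the coupling and applying Lemma~\ref{lshift}, we find that for some constant $C'$,
\begin{align*}
 \biggl|\binom n2^\ell\binom m\ell^{-1}\sum_{\vm}\Pr(E_{(\vf,\vm)})-\overline w\biggr|
 &\le C\,\overline w\sum_{d\ge1}e^{-bd^2}\bb{e^{C'dk/\sqrt n}-1}\\
 &\le C\,\overline w\,\frac k{\sqrt n}\sum_{d\ge1}e^{C'd-bd^2}
 =O(k/\sqrt n)\,\overline w.
\end{align*}
The second inequality uses $k/\sqrt n\le1$ and the convexity of the exponential. Since
$\binom m\ell\binom n2^{-\ell}=(1+O(k^2/n))(2/n)^\ell\,t^\ell/\ell!$ and $k^2/n\le k/\sqrt n$,
summing over $\vf$ gives
\[
 \Pr(E)=\bb{1+O(k/\sqrt n)}(2/n)^\ell\sum_{\vf}\int_\cS w_0.
\]
There are $(1+O(k^2/n))\,n^k/\prod_ak_a!$ choices for $(V_1,\ldots,V_r)$, and $k-\ell=r$. Hence
\begin{equation}\label{Phi}
 \E Y_{k_1,\ldots,k_r}(G_m)=\bb{1+O(k/\sqrt n)}\,n^r\Phi,
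 \quad\text{where}\quad
 \Phi=\frac{2^\ell}{\prod_ak_a!}\sum_{\vf}\int_\cS w_0.
\end{equation}

The number $\Phi$ depends on $k_1,\ldots,k_r$ and $t$, but not on $n$. To evaluate it, hold
$k_1,\ldots,k_r$ and the rational number $t$ fixed, and let $n\to\infty$ through values for which
$m=tn$ is an integer. The variable $Y=Y_{k_1,\ldots,k_r}(G_m)$ lies in $[0,n^r]$, and differs from
$\prod_a(N_{k_a}(G_m)/k_a)$ by at most $r^2n^{r-1}$. By \eqref{lln} and bounded convergence,
$\E Y/n^r\to\prod_a(\rho_{k_a}(t)/k_a)$. By \eqref{Phi}, this limit equals $\Phi$.
\end{proof}

\begin{remark}
Theorem~\ref{thmom} also holds if only tree components are counted. To see this, call a step quiet
only when $e_i$ avoids $V$. In the estimates, this affects nothing but the $O(k^2)$ term in
\eqref{quiet}, so \eqref{Phi} holds with the same $\Phi$.
\end{remark}

\subsection{Concentration and Poisson limits}
\begin{proof}[Proof of Theorem~\ref{thmain}]
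Since $N_k=kY_k$, the first statement is the case $r=1$ of Theorem~\ref{thmom}. For fixed $r$,
summing that theorem over $k_1,\ldots,k_r\in[K_1,K_2)$ gives
\[
 \E\bigl[X(X-1)\cdots(X-r+1)\bigr]=\bb{1+O(rK_2/\sqrt n)}\lambda^r=(1+o(1))\lambda^r.
\]
If $\lambda\to\infty$, then the cases $r=1,2$ show that $\E[(X/\lambda-1)^2]\to0$. If
$\lambda=O(1)$, then along any subsequence on which $\lambda$ converges, $X$ converges in
distribution to a Poisson variable with mean $\lim\lambda$. Hence $\Pr(X=0)-e^{-\lambda}\to0$.
\end{proof}

This completes the proof of the main theorem of~\cite{KR}.

\section{The largest components}\label{sec_largest}
We now combine Theorems~\ref{thmom} and~\ref{thmain} with Theorem~\ref{thRW} to prove
Theorems~\ref{thsub} and~\ref{thsup}. In both, $\eps^2\sqrt n/\log n\to\infty$, so we can choose an
integer $H=o(\sqrt n)$ with $\eps^2H/\log n\to\infty$. Call a component \emph{large} if it has more
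than $H$ vertices, and \emph{small} otherwise. By Theorem~\ref{thRW},
\begin{equation}\label{tail}
 \sum_{k>H}\rho_k(s)=O(e^{-\delta(s)H})=o(n^{-2})
 \quad\text{uniformly for } |\eps|/2\le|s-\tc|\le\eps_0.
\end{equation}

\begin{lemma}\label{lsmall}
If $y$ is bounded and $K=K(y)$ is an integer, then the probability that every small component of
$G_m$ has fewer than $K$ vertices is $e^{-e^{-y}}+o(1)$.
\end{lemma}
\begin{proof}
Write $\gamma=\gamma(t)$ and $\delta=\delta(t)$. We have $\delta K\sim\log(|\eps|^3n)\to\infty$ and
$K=o(H)$. Since $(1+j/K)^{-5/2}=1+O(j/K)$ for $j\ge0$, Theorem~\ref{thRW} gives
\[
 \sum_{k\ge K}\frac{n\rho_k(t)}k
 \sim\frac{n\gamma K^{-5/2}e^{-\delta K}}{1-e^{-\delta}}
 \sim\frac{\gamma\delta^{5/2}}{(1-e^{-\delta})|\eps|^3}\,e^{-c(t)-y}=e^{-y}.
\]
By \eqref{tail}, the terms with $k>H$ contribute $o(1)$. Apply Theorem~\ref{thmain} with $K_1=K$
and $K_2=H+1$.
\end{proof}

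The next lemma is the gap argument of Bollob\'as~\cite{BB84}.

\begin{lemma}\label{lgap}
Whp, for every $i$ with $|\eps|/2\le|i/n-\tc|\le\eps_0$, each large component of $G_i$ contains a
large component of $G_{i-1}$.
\end{lemma}
\begin{proof}
A large component for which this fails is formed from two small ones, so its size is in $(H,2H]$.
By Theorem~\ref{thmom} and \eqref{tail}, the expected number of components of $G_i$ with size in
this range is $o(1/n)$. Sum over the $O(n)$ values of $i$.
\end{proof}

\begin{lemma}\label{llarge}
If $\eps>0$ and $s=i/n\in[\tc+\eps/2,\tc+\eps]$, then the large components of $G_i$ contain
$\rho(s)n+\Op(\eps^{-1/2}n^{3/4})$ vertices in total.
\end{lemma}
\begin{proof}
Put $S=\sum_{k\le H}N_k(G_i)$ and $\mu=n\sum_{k\le H}\rho_k(s)$. By \eqref{tail},
$\mu=(1-\rho(s))n+o(1)$. By Theorem~\ref{thRW},
\[
 \sum_kk\rho_k(s)=O\Bigl(\sum_kk^{-1/2}e^{-\delta(s)k}\Bigr)=O(1/\eps).
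\]
As $\sum_k\rho_k(s)\le1$, Theorem~\ref{thmom} now gives $\E S=\mu+O(\sqrt n/\eps)$ and
\[
 \E S^2=\sum_{k,k'\le H}kk'\,\E Y_{k,k'}(G_i)+\sum_{k\le H}k^2\,\E Y_k(G_i)
 =\mu^2+O(n^{3/2}/\eps).
\]
Hence $\E[(S-\mu)^2]=O(n^{3/2}/\eps)$, which gives the required estimate for $n-S$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thsub}]
Let $m'=\lceil(\tc-\eps_0)n\rceil\le m$. The subcritical bound of Spencer and Wormald, applied at
the fixed time $\tc-\eps_0/2$, shows that whp $L_1(G_{m'})=O(\log n)=o(H)$. By Lemma~\ref{lgap}, whp
$G_m$ has no large component either, and Lemma~\ref{lsmall} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thsup}]
By Lemmas~\ref{lsmall} and~\ref{llarge}, it suffices to show that whp $G_m$ has exactly one large
component. We use a standard sprinkling argument, as in~\cite{AKS}.

Let $m'=\lceil(\tc+\eps/2)n\rceil$. Since $\eps^6n\to\infty$, we have
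$\eps^{-1/2}n^{3/4}=o(\eps n)$. So by Lemma~\ref{llarge} and \eqref{linear}, whp the large components
of $G_{m'}$ contain $\Omega(\eps n)$ vertices. As $Q_i$ is non-decreasing, \eqref{lln} at time $\tc$
shows that whp $Q_{m'}\ge q(\tc)/2$. Condition on a graph $G_{m'}$ with these two properties.
By \eqref{step}, each later step selects any given pair with conditional probability
$\Omega(n^{-2})$.

Split the large components of $G_{m'}$ into two non-empty classes, and suppose that a class with
the smaller number of vertices consists of $j$ components. There are $\Omega(jH\eps n)$ pairs between
the classes. The probability that none is selected in the next $m-m'=\Omega(\eps n)$ steps is at most
$e^{-\Omega(j\eps^2H)}$. There are at most $n^j$ splits for each $j$, and
\[
 \sum_{j\ge1}n^je^{-\Omega(j\eps^2H)}=o(1).
\]
So whp every split is crossed by an edge of $G_m$, which means that all large components of $G_{m'}$
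lie in one component of $G_m$. By Lemma~\ref{lgap}, whp $G_m$ has no other large component.
\end{proof}

\end{document}
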